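\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Interior points of the range of an additive L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The range of an additive L\'evy process is the arithmetic sum of the ranges of several independent L\'evy processes in $\R^d$. Work of Khoshnevisan, Xiao, Zhong and Yang decides when this set has positive Lebesgue measure. We give a necessary and sufficient integral test for it to have interior points. The test holds without further assumptions for independent copies of a symmetric process. It also holds when one summand is symmetric with a polynomially bounded transition density and the others are arbitrary.
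\end{abstract}

\section{Introduction}
Let $X_1,\dots,X_N$ be independent L\'evy processes in $\R^d$, with exponents given by $E[e^{i\xi\cdot X_j(t)}]=e^{-t\Psi_j(\xi)}$. The associated additive L\'evy process is the random field
\[
\mathfrak X(t):=X_1(t_1)+\dots+X_N(t_N),\qquad t\in[0,\infty)^N .
\]
Its range has positive expected Lebesgue measure if and only if the function
\begin{equation}\label{eq:K}
K(\xi):=\prod_{j=1}^N\Re\frac1{1+\Psi_j(\xi)}
\end{equation}
is integrable. For $N=1$ this is the theorem of Kesten \cite{Ke1} and Bretagnolle \cite{Br}. Khoshnevisan, Xiao, and Zhong \cite{KXZ1} proved it for all $N$ under a sector condition, which was removed by Yang \cite{Ya} and by Khoshnevisan and Xiao \cite{KX}.

Less is known about interior points. For $N=d=1$, Kesten \cite{Ke2} found processes whose range has positive measure and is nowhere dense; see also \cite{Ba1}, \cite{MP}. A jointly continuous local time produces an interval in the range, and joint continuity was characterized by Barlow and Hawkes \cite{BH}, \cite{Ba2}. The analogous question for finite reversible chains is the order of the cover time, which was determined by Ding, Lee, and Peres \cite{DLP}. These works concern a single Markov process which hits points. For $N\ge2$ the summands typically do not hit points. In that case sufficient conditions for joint continuity of the local time were given in \cite{KXZ2}, but to our knowledge there has been no criterion for interior points.

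We obtain such a criterion under the following assumption on one summand:
\begin{equation}\label{eq:H}
X_1\text{ is symmetric, and }\int_{\R^d}\frac{d\xi}{(1+\Psi_1(\xi))^{\kappa}}<\infty\text{ for some }\kappa\in\mathbb N .
\end{equation}
For $\lambda\ge1$, define $\sigma(\lambda)\in(0,\infty]$ by
\[
\sigma(\lambda)^2:=\int_{\R^d}\frac1{\lambda+\Psi_1(\xi)}\prod_{j=2}^N\Re\frac1{1+\Psi_j(\xi)}\,d\xi ,
\]
and consider the condition
\begin{equation}\label{eq:test}
\int_2^\infty\frac{\sigma(\lambda)}{\lambda\sqrt{\log\lambda}}\,d\lambda<\infty .
\end{equation}

\begin{theorem}\label{thm:main}
Assume (\ref{eq:H}).\\
(i) If (\ref{eq:test}) holds, then almost surely the image under $\mathfrak X$ of every nonempty open set has interior points.\\
(ii) If (\ref{eq:test}) fails, then almost surely the image of every bounded set is nowhere dense. In particular, the range of $\mathfrak X$ has no interior point.
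\end{theorem}

\begin{cor}\label{cor:cases}
(i) If $X_1,\dots,X_N$ are copies of an arbitrary symmetric L\'evy process, then both conclusions of Theorem \ref{thm:main} hold without (\ref{eq:H}).\\
(ii) If $X_1$ is symmetric and $\Psi_1(\xi)\ge|\xi|^\delta$ for some $\delta>0$ and all large $|\xi|$, then (\ref{eq:H}) holds, and (\ref{eq:test}) is equivalent to
\begin{equation}\label{eq:test2}
\int_2^\infty\Bigl(\int_{|\xi|>R}K(\xi)\,d\xi\Bigr)^{1/2}\frac{dR}{R\sqrt{\log R}}<\infty .
\end{equation}
\end{cor}

\begin{rem}
Condition (\ref{eq:test2}) has the form of the Salem--Zygmund condition for random Fourier series \cite{Ka}. As an example, let $X_1$ be planar Brownian motion and let $X_2$ be symmetric with $\Psi_2(\xi)\asymp(\log|\xi|)^\beta$ at infinity. The sum of the two ranges has positive expected area if and only if $\beta>1$. It has interior points if and only if $\beta>2$.
\end{rem}

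The proof treats the sum of one range and a deterministic compact set, so it also applies to Wiener sausages. Let $A\subset[0,\frac14]\times\{0\}$ be the symmetric Cantor set whose $j$-th generation consists of $2^j$ intervals of length $r_j$, where $r_0=\frac14$ and $r_{j+1}\le r_j/3$. Let $W$ be planar Brownian motion. By the classical capacity criterion, $W[0,1]+A$ has positive expected area if and only if $\sum_j2^{-j}\log(1/r_j)<\infty$.

\begin{cor}\label{cor:cantor}
Almost surely, $W[0,1]+A$ has interior points if $\sum_j2^{-j/2}\log(1/r_j)<\infty$, and is nowhere dense otherwise.
\end{cor}

\begin{rem}
Apart from Corollary \ref{cor:cases}(i), we do not treat fields in which no summand satisfies (\ref{eq:H}). Symmetry cannot simply be dropped. The process $X_1(t)=t$ covers an interval, although $\int\Re(\lambda+\Psi_1)^{-1}d\xi=\pi$ for all $\lambda$.
\end{rem}

The paper is organized as follows. In Section \ref{sec:counts}, we pass to the torus and state two propositions on the sum of one range and a compact set $A$. Section \ref{sec:interior} proves the existence of interior points by a chaining argument, in which a measure on $A$ is reweighted at each scale.

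Section \ref{sec:dense} proves nowhere density, which is the main part of the paper. We construct a change of measure under which the path avoids $A$. At stage $n$ we cut the path into bridges of duration at most $2^{-2^n}$, and force each of them to avoid $A$ with probability $b$. If $H$ bridges were expected to hit $A$, this costs entropy of order $b^2H$. We spend a small multiple of $2^n$, and the failure of (\ref{eq:test}) ensures that all hits are removed in finitely many stages (Lemma \ref{lem:extinction}). The likelihood ratio stays below a barrier (Lemma \ref{lem:barrier}). A truncated second moment estimate then shows that its average over translations of the path is close to $1$ (Lemma \ref{lem:second}). Hence the original path avoids some translate of $A$.

Second moments restricted by a barrier are used for two-dimensional cover times by Belius and Kistler \cite{BK} and Abe \cite{Ab}. Controlling the truncation under the tilted law is familiar from branching processes \cite{LPP} and multiplicative chaos \cite{Be}. Appendices \ref{sec:bridge} and \ref{sec:max} prove two estimates stated in Section \ref{sec:counts}, and Appendix \ref{sec:cor} proves the corollaries.

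The letters $c,C$ stand for positive constants which may change at each occurrence, while numbered constants are fixed within a section. The relation $f\asymp g$ means $cg\le f\le Cg$. We write $|U|$ for the measure of $U$, and use the conventions $1/0=\infty$ and $1/\infty=0$.

\section{Hitting counts}\label{sec:counts}
Let $\T:=\R^d/\mathbb Z^d$, with characters $\chi_\xi(x):=e^{i\xi\cdot x}$, $\xi\in\Lambda:=2\pi\mathbb Z^d$. By the L\'evy--Khintchine formula and the Cauchy--Schwarz inequality, every exponent satisfies
\[
|\Psi(\xi+\xi')-\Psi(\xi)-\Psi(\xi')|\le2\sqrt{\Re\Psi(\xi)\Re\Psi(\xi')} .
\]
So $|1+\Psi|$ and $\lambda+\Re\Psi$ change by bounded factors under bounded shifts of $\xi$, uniformly in $\lambda\ge1$. The integrals over $\R^d$ in the introduction are therefore comparable to the corresponding sums over $\Lambda$. Moreover, (\ref{eq:H}) and (\ref{eq:test}) are unaffected by linear time changes of the summands. Set $\lambda_n:=2^{2^n}$. Since $\sigma$ is monotone, (\ref{eq:test}) is equivalent to
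\begin{equation}\label{eq:series}
\sum_n2^{n/2}\sigma(\lambda_n)<\infty .
\end{equation}

From now on, $X=(X_t)$ is the projection to $\T$ of a process satisfying (\ref{eq:H}), and $\Psi$ is its exponent. It starts from $z$ under $P_z$ and from a uniform point under $P$. Under $P$ it is stationary and reversible, and $x\pm X$ has the law of $X$ for each $x$. It has continuous transition densities $p_t=\sum_\xi e^{-t\Psi(\xi)}\chi_\xi$, and
\begin{equation}\label{eq:heat}
p_t(x)\le p_t(0),\qquad 1\le p_t(0)\le Ct^{-\kappa},\qquad 0<t\le1 .
\end{equation}
For a finite measure $\mu$ on $\T$, define the energy
\[
\mathcal I_\mu(\lambda):=\sum_{\xi\in\Lambda}\frac{|\widehat\mu(\xi)|^2}{\lambda+\Psi(\xi)}
=\int_0^\infty e^{-\lambda t}\iint p_t(x-y)\,\mu(dx)\mu(dy)\,dt .
\]
The second expression shows that it is monotone in $\mu$.

Fix a nonempty compact set $A\subset\T$. For a closed time interval $I$, let $\zeta_I$ be the indicator of $\{\overline{X(I)}\cap A\ne\emptyset\}$. We say that $I$ is \emph{hit} if $\zeta_I=1$. By quasi-left continuity, this almost surely means that $X_t\in A$ for some $t\in I$. Let $\D_k$ be the set of closed dyadic subintervals of $[0,1]$ of length $2^{-k}$, and call $k$ their \emph{level}. Set
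\[
v(t):=P[\zeta_{[0,t]}=1],\qquad M_k:=E\Bigl[\sum_{I\in\D_k}\zeta_I\Bigr]=2^kv(2^{-k}).
\]
The hitting counts $M_k$ are nondecreasing in $k$.

\begin{prop}\label{prop:interior}
Suppose that $A$ carries a probability measure $\mu$ with $\sum_n2^{n/2}\mathcal I_\mu(\lambda_n)^{1/2}<\infty$. Then $X[0,1]+A$ has interior points almost surely.
\end{prop}

\begin{prop}\label{prop:dense}
Suppose that $\sum_n(2^n/M_{2^n})^{1/2}=\infty$. Then $\overline{X[0,1]}+A$ is nowhere dense almost surely.
\end{prop}

These are proved in Sections \ref{sec:interior} and \ref{sec:dense}. The next lemma shows that the two conditions are complementary when $A$ is a sum of L\'evy ranges. Its second assertion is a quantitative form of one half of the criterion in \cite{KXZ1}, \cite{Ya}, \cite{KX}. We include a proof in Appendix \ref{sec:max}.

\begin{lem}\label{lem:max}
(Maximal inequality) Let $Y_1,\dots,Y_N$ be arbitrary independent L\'evy processes on $\T$, each with a uniform starting point. Define $K$ from their exponents by (\ref{eq:K}), and let $\mathcal R$ be the closure of $\sum_jY_j[0,1]$. If $f=\sum_\xi f_\xi\chi_\xi$ with $\sum_\xi|f_\xi|<\infty$, then
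\begin{equation}\label{eq:max}
E\Bigl[\sup_{\mathcal R}|f|^2\Bigr]\le C\sum_{\xi\in\Lambda}\frac{|f_\xi|^2}{K(\xi)} .
\end{equation}
Moreover,
\begin{equation}\label{eq:volume}
E[|\mathcal R|]=P[0\in\mathcal R]\le C\Bigl(\sum_{\xi\in\Lambda}K(\xi)\Bigr)^{-1}.
\end{equation}
Here $C$ depends only on $N$.
\end{lem}

Given the values of $X$ at finitely many times, the pieces between those times are independent bridges. For $I=[\alpha,\beta]$, set
\[
h_I:=E[\zeta_I\mid X_\alpha,X_\beta].
\]
We will condition a bridge to avoid $A$ only when $h_I\le\frac12$. The following lemma, proved in Appendix \ref{sec:bridge}, says that such intervals are likely to cover $[0,1]$. Call $n$ \emph{active} if $M_{2^{n+1}}\le2^{5n/4}$.

\begin{lem}\label{lem:bridge}
(Bridge estimate) Let $B_n$ be the event that, for some $J\in\D_{2^{n+1}}$, every dyadic interval $I\supset J$ with level in $[2^n,2^{n+1}]$ has $h_I>\frac12$. If $n$ is active, then $P[B_n]\le C2^{-n/4}$.
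\end{lem}

\section{Existence of interior points}\label{sec:interior}
Here we prove Proposition \ref{prop:interior}. Let $\mathcal L$ be the generator of $X$ on $C(\T)$, and let $U_n:=(\lambda_n-\mathcal L)^{-1}$. Set
\[
S_n:=\prod_{m\ge n}\lambda_mU_m .
\]
This is convolution with the law of an increment of $X$ over an independent time of mean $\sum_{m\ge n}1/\lambda_m$. The Fourier coefficients of this law are at most $\lambda_{n+\kappa}(1+\Psi)^{-\kappa}$, so it has a continuous density bounded by $e^{c_12^n}$. Let $\ell_I$ denote convolution with the occupation measure of $X$ over $I$, so that $\ell_Ig(x)=\int_Ig(x-X_t)\,dt$. All these operators commute.

\begin{lem}\label{lem:step}
Let $g\ge0$ be continuous, let $\theta,y>0$, and suppose that $u:=\theta U_ng\le\frac12$. For each interval $I$, with probability at least $1-2e^{-y}$,
\[
S_{n+1}\ell_I\bigl((1-u)g\bigr)-r\le S_n\ell_Ig\le S_{n+1}\ell_I\bigl((1+2u)g\bigr)+r\quad\text{on }\T,
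\]
where $r:=(y+c_12^{n+1}+1)/\theta$.
\end{lem}
{\it Proof.}
For $F=1\pm u$, the process $F(X_t)\exp\{-\int_0^t(\mathcal LF/F)(X_s)ds\}$ is a martingale. As $\max F\le2\min F$, we get $E[\exp\{-\int_I(\mathcal LF/F)(X_s)ds\}]\le2$. Since $\mathcal Lu=\theta(\lambda_nU_ng-g)$,
\[
-\frac{\mathcal L(1-u)}{1-u}\ge\theta\bigl(\lambda_nU_ng-(1+2u)g\bigr),\qquad
-\frac{\mathcal L(1+u)}{1+u}\ge\theta\bigl((1-u)g-\lambda_nU_ng\bigr).
\]
Let $G$ be either $\ell_I(\lambda_nU_ng-(1+2u)g)$ or $\ell_I((1-u)g-\lambda_nU_ng)$. Then $E[\int_\T e^{\theta G}dx]\le2$, because $x-X$ has the law of $X$. By Jensen's inequality,
\[
\sup_\T e^{\theta S_{n+1}G}\le\sup_\T S_{n+1}e^{\theta G}\le e^{c_12^{n+1}}\int_\T e^{\theta G}dx .
\]
The claim follows from Markov's inequality and $S_{n+1}\lambda_nU_n=S_n$. \qed

\medskip\noindent
{\it Proof of Proposition \ref{prop:interior}.}
Set $\varepsilon_n:=2^{n/2}\mathcal I_\mu(\lambda_n)^{1/2}$ and $\theta_n:=2^n/\varepsilon_n$. Choose positive $\gamma_n\uparrow\infty$ with $s:=\sum_n\gamma_n\varepsilon_n<\infty$. The operator $V:=\sum_n\gamma_n\theta_nU_n$ is bounded on $C(\T)$, since $\theta_n/\lambda_n\le\theta_n\mathcal I_\mu(\lambda_n)=\varepsilon_n$.

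We first truncate $\mu$. For $j\ge1$, the density $f_j:=p_{1/j}*\mu$ satisfies $\int f_jVf_j\,dx\le s$. Multiplying by a continuous cutoff, we get a continuous function $0\le g_j\le f_j$ which equals $f_j$ on $\{Vf_j\le2s\}$ and vanishes on $\{Vf_j\ge4s\}$. Then $\int g_j\,dx\ge\frac12$. With $\delta_m:=4s/\gamma_m$, we have
\begin{equation}\label{eq:potential}
\sum_{n\ge m}\theta_nU_ng_j\le\delta_m\ \text{ on }\{g_j>0\},\qquad
\sup_{n\ge m}\theta_nU_ng_j\le\delta_m\ \text{ on }\T .
\end{equation}
The second bound follows from the first. Indeed, at a maximum point of $U_ng_j$ we have $\mathcal LU_ng_j\le0$, and hence $g_j\ge\lambda_nU_ng_j>0$ there. Along a subsequence, $g_j\,dx$ converges weakly to a measure $\nu\le\mu$ of mass at least $\frac12$.

Fix $j$, and fix $m$ with $\delta_m\le\frac18$. Starting from $g^\pm_m:=g_j$, define for $n\ge m$
\[
g^+_{n+1}:=(1+2\theta_nU_ng^+_n)g^+_n,\qquad g^-_{n+1}:=(1-\theta_nU_ng^-_n)g^-_n .
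\]
By (\ref{eq:potential}) and induction,
\[
(1-\delta_m)g_j\le g_n^-\le g_j\le g_n^+\le e^{4\delta_m}g_j\le2g_j,\qquad \theta_nU_ng_n^\pm\le\tfrac12 .
\]
Let $k_m:=\lceil3c_12^m\rceil$. Apply Lemma \ref{lem:step} to $g_n^\pm$ with $\theta=\theta_n$ and $y=c_22^n$, for all $n\ge m$ and all dyadic $I$ of level at most $k_m$. For $c_2$ large, the total failure probability is at most $e^{-2^m}$. Outside the failure event, for all these $I$ and all $q\ge m$,
\begin{equation}\label{eq:chain}
(1-\delta_m)S_q\ell_Ig_j-\varepsilon_m'\le S_m\ell_Ig_j\le e^{4\delta_m}S_q\ell_Ig_j+\varepsilon_m',
\end{equation}
where $\varepsilon_m':=C\sum_{n\ge m}\varepsilon_n$. For each $q$, $S_qg_j\to S_q\nu$ uniformly along our subsequence. So (\ref{eq:chain}) holds with $\nu$ in place of $g_j$, with the same probability bound. By the Borel--Cantelli lemma, this is almost surely so for all large $m$.

It follows that, for each dyadic $I$, the sequence $S_q\ell_I\nu$ is bounded and then Cauchy in $C(\T)$. Its limit $\rho_I$ is a density of $\ell_I\nu$. For $I\in\D_{k_m}$, (\ref{eq:chain}) gives $\|\rho_I\|_\infty\le2(2^{-k_m}e^{c_12^m}+\varepsilon_m')$. Thus, almost surely,
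\begin{equation}\label{eq:density}
\text{each $\ell_I\nu$ has a continuous density $\rho_I$, and }\lim_{k\to\infty}\max_{I\in\D_k}\|\rho_I\|_\infty=0 .
\end{equation}

Take $x$ in the nonempty open set $\{\rho_{[0,1]}>0\}$. By (\ref{eq:density}), $I\mapsto\rho_I(x)$ defines a nonzero measure on $[0,1]$ without atoms. Its support is uncountable, so it contains a continuity point $t$ of $X$. Every neighbourhood of $t$ contains a dyadic $I$ with $\rho_I(x)>0$, and for such $I$ we have $x\in\overline{X(I)}+A$. Therefore $x\in X_t+A$. \qed

\medskip\noindent
{\it Proof of Theorem \ref{thm:main}(i).}
Project all processes to $\T$. Let $\mu_0$ be the image of $\prod_{j\ge2}e^{-t_j}dt_j$ under $\sum_{j\ge2}X_j(t_j)$, with $\mu_0=\delta_0$ if $N=1$. A direct computation gives $E[|\widehat\mu_0(\xi)|^2]=\prod_{j\ge2}\Re(1+\Psi_j(\xi))^{-1}$. Hence $E[\mathcal I_{\mu_0}(\lambda)]\le C\sigma(\lambda)^2$. By (\ref{eq:series}), $\sum_n2^{n/2}\mathcal I_{\mu_0}(\lambda_n)^{1/2}<\infty$ almost surely.

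For $j\ge2$, remove from $[0,1]$ open intervals of total length at most $\frac12$ which cover the jump times of $X_j$, and call the remainder $E_j$. Then $A:=\sum_{j\ge2}X_j(E_j)$ is compact and $\mu_0(A)>0$. Conditionally on $X_2,\dots,X_N$, apply Proposition \ref{prop:interior} to the normalized restriction of $\mu_0$ to $A$. (Fubini's theorem applies, because the existence of a nonzero $\nu$ on $A$ satisfying (\ref{eq:density}) is an analytic event.) We find that the projection of $\mathfrak X([0,1]^N)$ has interior points almost surely.

By linear time changes and stationarity of increments, the same holds for all boxes with rational corners. Every nonempty open set contains such a box whose image has diameter less than $\frac12$. The projection is a homeomorphism near this image, so the image has interior points in $\R^d$. \qed

\section{Nowhere density}\label{sec:dense}
We turn to Proposition \ref{prop:dense}. If some $M_k$ vanishes, then $v(1)=0$ and the compact set $\overline{X[0,1]}+A$ is almost surely null. So assume that all $M_k$ are positive, and set $a_n:=(2^n/M_{2^{n+1}})^{1/2}$. Since $a_n<2^{-n/8}$ for inactive $n$,
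\begin{equation}\label{eq:active}
\sum_{n\text{ active}}a_n=\infty .
\end{equation}

Fix $\eta:=\frac1{40}$ and a large integer $n_0$. Given $X$, we \emph{kill} dyadic intervals in stages $n=n_0,n_0+1,\dots$. A dyadic interval is \emph{alive} if its interior meets no interval killed so far. Nothing is done at an inactive stage, and we put $b_n:=0$ there. At an active stage $n$, let $\Gamma_n$ be the set of maximal elements of
\[
\{I:\ I\text{ is alive, its level is in }[2^n,2^{n+1}],\text{ and }h_I\le\tfrac12\},
\]
and set
\begin{equation}\label{eq:b}
H_n:=\sum_{I\in\Gamma_n}h_I,\qquad b_n:=\min\bigl\{1,\ \eta(2^n/H_n)^{1/2}\bigr\}.
\end{equation}
Using fresh coins, kill each $I\in\Gamma_n$ independently with probability $b_n$. We call the stage \emph{complete} if $\Gamma_n$ covers all intervals of level $2^n$ that were alive at its start. An active stage is complete outside the event $B_n$.

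Let $X^{(n)}$ be obtained from $X$ by replacing the piece over each interval killed before stage $n$. The replacement is an independent bridge with the same endpoints, conditioned not to hit $A$, and it is kept at later stages. Let $Q_n$ be the law of $X^{(n)}$, so that $Q_{n_0}=P$.

One finds $\Gamma_n$ by revealing $X$ at the endpoints of the alive intervals of level $2^n$, and then bisecting only intervals with $h_I>\frac12$. Up to this point, nothing has been revealed in the interior of a killed interval or of a member of $\Gamma_n$. This has three consequences. Write $L=2^n$, and let $\F_L$ be generated by the values of the path at multiples of $2^{-L}$.

\begin{itemize}
\item[(a)] Let $\mathcal G_n$ be generated by the outcomes of the earlier stages, by $\Gamma_n$, and by $X^{(n)}$ outside the interiors of the members of $\Gamma_n$. Given $\mathcal G_n$, the pieces over $I\in\Gamma_n$ are independent unconditioned bridges.

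\item[(b)] The density $D_n:=dQ_n/dP$ exists. For a given path, it is the expectation over the coins of $\prod_I(1-\zeta_I)/(1-h_I)$, where $I$ runs over the intervals killed before stage $n$. Since $X^{(n)}$ and $X^{(n+1)}$ agree at multiples of $2^{-L}$, we have $E[D_{n+1}-D_n\mid\F_L]=0$.

\item[(c)] For $I\in\D_L$, let $O_I$ be $\zeta_I$ if $h_I\le\frac12$, and the whole piece of path over $I$ otherwise. By the formula in (b), $D_n$ and $D_{n+1}$ are measurable with respect to $\F_L$ and $(O_I)_{I\in\D_L}$.
\end{itemize}

We first show that the procedure removes all hits.

\begin{lem}\label{lem:extinction}
$\liminf_{n\to\infty}Q_n[\zeta_{[0,1]}=0]\ge1-C2^{-n_0/4}$.
\end{lem}
{\it Proof.}
Set $R_n:=\prod_{n_0\le m<n}(1-b_m)$. Let $\mathcal C_n$ be the event that $R_n>0$ and all active stages before $n$ are complete. Fix $J\in\D_{2^{n+1}}$. If $J$ is alive at a complete stage $m<n$, it survives that stage with conditional probability $1-b_m$. By induction over the stages,
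\[
E\bigl[1_{\mathcal C_n}1_{\{J\text{ is alive at the start of stage }n\}}R_n^{-1}\bigm|X\bigr]\le1 .
\]
For active $n$, (a) gives $H_n=E[\sum_{I\in\Gamma_n}\zeta_I\mid\mathcal G_n]$. The sum inside is at most the number of alive intervals in $\D_{2^{n+1}}$ which are hit. Hence
\begin{equation}\label{eq:mean}
E[1_{\mathcal C_n}H_n/R_n]\le M_{2^{n+1}} .
\end{equation}

Fix $t>1$. Call an active $n$ \emph{bad} if $\mathcal C_n$ holds and $H_n>tR_nM_{2^{n+1}}$. By (\ref{eq:mean}), this has probability at most $1/t$. Suppose that $n$ is active and not bad, and that $\mathcal C_{n+1}$ holds. Then $b_n<1$, so (\ref{eq:b}) gives $b_n\ge\eta a_n(tR_n)^{-1/2}$ and
\[
\sqrt{R_n}-\sqrt{R_{n+1}}\ge\tfrac12b_n\sqrt{R_n}\ge\frac{\eta a_n}{2\sqrt t}.
\]
Let $s_n$ be the sum of $a_m$ over active $m\in[n_0,n)$. On $\mathcal C_n$, the bad indices must therefore contribute at least $s_n-2\sqrt t/\eta$ to $s_n$. Their expected contribution is at most $s_n/t$. By (\ref{eq:active}), $\limsup_nP[\mathcal C_n]\le1/t$, and so $P[\mathcal C_n]\to0$.

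If $\mathcal C_n$ fails and all active stages are complete, then $b_m=1$ at some complete stage $m<n$. In that case the killed intervals cover $[0,1]$, and $X^{(n)}$ does not hit $A$. Lemma \ref{lem:bridge} finishes the proof. \qed

\medskip
The next lemma provides the barrier for the densities.

\begin{lem}\label{lem:barrier}
Let $n\ge n_0$. If $P[\mathcal E]\le e^{-100\eta^22^n}$, then $Q_n[\mathcal E]\le e^{-9\eta^22^n}$.
\end{lem}
{\it Proof.}
Let $m<n$ be an active stage. By (a), given $\mathcal G_m$, the law of $X^{(m+1)}$ has density
\[
\Pi:=\prod_{I\in\Gamma_m}\Bigl(1-b_m\frac{\zeta_I-h_I}{1-h_I}\Bigr)
\]
with respect to the law of $X^{(m)}$. A Bernoulli variable $\zeta$ with mean $h$ satisfies $E[e^{-t(\zeta-h)}]\le e^{ht^2/2}$ for $t\ge0$. Use this with $t=pb_m/(1-h_I)\le2pb_m$, where $p>1$. By (\ref{eq:b}),
\[
E[\Pi^p\mid\mathcal G_m]\le e^{2p^2b_m^2H_m}\le e^{p^2w_m^2},\qquad w_m:=\sqrt2\,\eta2^{m/2}.
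\]
H\"older's inequality gives $Q_{m+1}[\mathcal E]\le e^{pw_m^2}Q_m[\mathcal E]^{1-1/p}$. If $Q_m[\mathcal E]\le e^{-y^2}$ with $y\ge2w_m$, the choice $p=y/w_m$ yields
\[
Q_{m+1}[\mathcal E]\le e^{-y^2+2yw_m}\le e^{-(y-2w_m)^2}.
\]
Iterate this, starting from $y=10\eta2^{n/2}$. Since $\sum_{m<n}2w_m\le7\eta2^{n/2}$, the value of $y$ stays above $3\eta2^{n/2}$, which exceeds each $2w_m$. \qed

\medskip
For a function $G$ of the path, write $G^x:=G(X+x)$.

\begin{lem}\label{lem:second}
For every open set $U\subset\T$ and every $n\ge n_0$,
\[
E\Bigl[\Bigl|\int_U(D^x_{n+1}-D^x_n)\,dx\Bigr|\Bigr]\le Ce^{-c2^n},
\]
where $c$ and $C$ do not depend on $n_0$.
\end{lem}
{\it Proof.}
We may assume that $n$ is active, since otherwise $D_{n+1}=D_n$. Put $L:=2^n$ and $\Theta:=e^{L/8}$, and set
\[
\Delta:=\min\{D_{n+1},\Theta\}-\min\{D_n,\Theta\},\qquad G:=\Delta-E[\Delta\mid\F_L].
\]
For $m\in\{n,n+1\}$ we have $P[D_m>\Theta]\le\Theta^{-1}\le e^{-100\eta^22^m}$. By (b) and Lemma \ref{lem:barrier},
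\begin{equation}\label{eq:truncation}
E[|D_{n+1}-D_n-G|]\le2\sum_{m=n}^{n+1}Q_m[D_m>\Theta]\le4e^{-9\eta^2L}.
\end{equation}

Fix $x,y\in\T$ and condition on $\F_L$. The pairs $(O_I^x,O_I^y)$, $I\in\D_L$, are independent. The total variation distance between the law of one pair and the product of its marginals is at most
\begin{equation}\label{eq:TV}
4\bigl(E[\zeta_I^x\zeta_I^y\mid\F_L]+h_I^xh_I^y\bigr).
\end{equation}
To see this, consider three cases. If $h_I^x,h_I^y\le\frac12$, the distance is twice the absolute covariance of two Bernoulli variables. If $h_I^y\le\frac12<h_I^x$, resampling $\zeta_I^y$ independently changes it with probability at most $2h_I^y\le4h_I^xh_I^y$; the same holds with $x$ and $y$ exchanged. If both exceed $\frac12$, then (\ref{eq:TV}) exceeds $1$.

By (c), $G^xG^y$ would have conditional mean zero under the product of the marginals. As $|G|\le2\Theta$, we get
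\[
|E[G^xG^y]|\le C\Theta^2\sum_{I\in\D_L}E[\zeta_I^x\zeta_I^y+h_I^xh_I^y].
\]
By Jensen's inequality, and the strong Markov property at the earlier of the two hitting times,
\[
\iint_{\T\times\T}E[h_I^xh_I^y]\,dxdy\le\iint_{\T\times\T}E[\zeta_I^x\zeta_I^y]\,dxdy\le2v(2^{-L})^2 .
\]
Since $\Theta^2\le2^{L/2}$ and $M_L\le L^{5/4}$, we conclude that
\[
E\Bigl[\Bigl(\int_UG^x\,dx\Bigr)^2\Bigr]\le C\Theta^22^{-L}M_L^2\le C2^{-L/2}L^{5/2}.
\]
Together with (\ref{eq:truncation}), this proves the lemma. \qed

\medskip\noindent
{\it Proof of Proposition \ref{prop:dense}.}
Fix an open ball $U$, and let $F$ be the event that $\zeta^x_{[0,1]}=0$ for some $x\in U$. Set $Z_n:=|U|^{-1}\int_UD_n^x\,dx$. Since $Z_{n_0}=1$, Lemma \ref{lem:second} gives $E[|Z_n-1|]\le C|U|^{-1}e^{-c2^{n_0}}$ for all $n\ge n_0$. On the other hand,
\[
E[Z_n1_F]\ge\frac1{|U|}\int_UE\bigl[D_n^x(1-\zeta^x_{[0,1]})\bigr]dx=Q_n[\zeta_{[0,1]}=0].
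\]
By Lemma \ref{lem:extinction},
\[
P[F]\ge1-C2^{-n_0/4}-C|U|^{-1}e^{-c2^{n_0}}.
\]
The event $F$ does not depend on $n_0$, so $P[F]=1$. Letting $U$ run through a countable base, we see that the compact set $A-\overline{X[0,1]}$ almost surely has dense complement. Finally, $-X$ has the law of $X$. \qed

\medskip\noindent
{\it Proof of Theorem \ref{thm:main}(ii).}
Let $A$ be the closure of the projection of $\sum_{j\ge2}X_j[0,1]$, with $A=\{0\}$ if $N=1$. Define $M_k$ conditionally on $A$. Apply (\ref{eq:volume}) with $Y_1(t)=-X_{2^{-k}t}$ and with $Y_j$ a uniform translate of $X_j$ for $j\ge2$. This gives
\[
E[M_k]\le C\sigma(2^k)^{-2}.
\]
If $\sigma\equiv\infty$, then $M_k=0$ almost surely. Otherwise $\sigma$ is finite everywhere. In that case set $u_n:=2^{n/2}\sigma(\lambda_n)$ and $\omega_n:=M_{2^n}\sigma(\lambda_n)^2$. Then $E[\omega_n]\le C$, and $s_m:=\sum_{n\le m}u_n\to\infty$ because (\ref{eq:series}) fails. By Jensen's inequality,
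\[
\sum_{n\le m}\Bigl(\frac{2^n}{M_{2^n}}\Bigr)^{1/2}=\sum_{n\le m}u_n\omega_n^{-1/2}\ge s_m\Bigl(\frac1{s_m}\sum_{n\le m}u_n\omega_n\Bigr)^{-1/2}.
\]
By Fatou's lemma, the average on the right has a finite lower limit almost surely.

In both cases Proposition \ref{prop:dense} applies to almost every $A$. Hence the projection of $\mathfrak X([0,1]^N)$ is nowhere dense, and so is the set itself. The same holds for all integer translates of the unit cube, and therefore for all bounded sets. The last assertion follows from Baire's theorem. \qed

\appendix
\section{Bridge estimate}\label{sec:bridge}
This appendix contains the proof of Lemma \ref{lem:bridge}. Put $L:=2^n$, so that $M_{2L}\le L^{5/4}$. We may assume that $L$ is large. Write $\tau_k:=2^{-k}$ and $e_t(z):=P_z[\zeta_{[0,t]}=1]$.

Suppose that $I$ has length $\tau$ and that $X$ takes the values $a,b$ at its endpoints. Use the Markov property at the midpoint for hits in the first half of $I$, and time reversal for the second half. By (\ref{eq:heat}), almost surely
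\begin{equation}\label{eq:hbound}
h_I\le\frac{p_{\tau/2}(0)}{p_\tau(b-a)}\bigl(e_\tau(a)+e_\tau(b)\bigr).
\end{equation}
The first lemma will control the second factor. Set
\[
\varphi_k:=p_{\tau_k/4}*e_{2\tau_k},\qquad\Phi:=\sum_{k=L}^{2L}\varphi_k .
\]
Since $p_s*e_t$ is the probability of a hit during $[s,s+t]$,
\begin{equation}\label{eq:dominate}
p_s*e_{\tau_k}\le\varphi_k\qquad\text{for }s\in[\tau_k/4,\tau_k].
\end{equation}

\begin{lem}\label{lem:wiener}
$P[\sup_{t\le1}\Phi(X_t)>L^{3/4}]\le CL^{-1/4}$.
\end{lem}
{\it Proof.}
By reversibility, two adjacent intervals of length $t$ are both hit with probability $\|e_t\|_2^2$. Hence $v(2t)=2v(t)-\|e_t\|_2^2$, that is,
\[
M_k-M_{k-1}=2^{k-1}\|e_{\tau_k}\|_2^2 .
\]
The sum $\sum_{k\ge0}\tau_k(1+\psi)e^{-\tau_k\psi/2}$ is bounded uniformly in $\psi\ge0$. So the Cauchy--Schwarz inequality gives
\[
\sum_\xi(1+\Psi(\xi))|\widehat\Phi(\xi)|^2\le C\sum_{k=L}^{2L}2^k\|e_{2\tau_k}\|_2^2\le CM_{2L}\le CL^{5/4}.
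\]
Now apply (\ref{eq:max}) with $N=1$, and Markov's inequality. \qed

\medskip
For the first factor in (\ref{eq:hbound}), we select suitable levels. The ratios $p_{\tau_k/2}(0)/p_{2\tau_k}(0)$, $L\le k\le2L$, are at least $1$, and by (\ref{eq:heat}) their product is at most $e^{CL}$. So there is a constant $c_1\ge1$ such that all but $L/4$ of these levels satisfy
\begin{equation}\label{eq:doubling}
p_{\tau_k/2}(0)\le c_1p_{2\tau_k}(0).
\end{equation}
Let $w:=\lceil L^{1/16}\rceil$. Fix a set $\mathcal K\subset[L,3L/2]$ of at least $cL^{15/16}$ levels which satisfy (\ref{eq:doubling}) and are at mutual distance at least $w$. For $k\in\mathcal K$, the function
\[
\|y\|_k:=\Bigl(\frac1{p_{2\tau_k}(0)}\sum_\xi|1-\chi_\xi(y)|^2e^{-\tau_k\Psi(\xi)}\Bigr)^{1/2}
\]
is continuous, even and subadditive on $\T$. From the Fourier series of $p_t$,
\begin{equation}\label{eq:near}
p_t(y)\ge\tfrac12p_{2\tau_k}(0)\qquad\text{if }\|y\|_k\le1\text{ and }t\in[\tau_k,2\tau_k].
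\end{equation}

\begin{lem}\label{lem:increment}
Let $k\in\mathcal K$, $J\in\D_{2L}$ and $J\subset[\alpha,\beta]$ with $\beta-\alpha\le\tau_{k+w}$. Then
\[
P\bigl[\zeta_J=1,\ \|X_\beta-X_\alpha\|_k>1\bigr]\le C2^{-w}v(\tau_{2L}).
\]
\end{lem}
{\it Proof.}
By (\ref{eq:doubling}) and $xe^{-x}\le e^{-x/2}$, we have $E[\|X_s-X_0\|_k^2]\le2c_1s/\tau_k$. Ottaviani's inequality then gives
\[
q:=P\Bigl[\|X_s-X_0\|_k\ge\tfrac12\text{ for some }s\le\tau_{k+w}\Bigr]\le C2^{-w}.
\]
Let $S$ be the first time after $\alpha$ at which $\|X_t-X_\alpha\|_k\ge\frac12$. Let $T$ be the first time in $J$ at which $X_t\in A$. On the event in the lemma, both times are at most $\beta$.

If $T<S$, then $\|X_\beta-X_T\|_k>\frac12$. By the strong Markov property at $T$, this case has probability at most $qv(\tau_{2L})$. If $T\ge S$, there is a hit within time $\tau_{2L}$ after $S':=\max\{S,\min J\}$. The stopping time $S'$ depends only on the increments of $X$, so $X_{S'}$ is uniform given those increments. Hence this case has probability at most $P[S\le\beta]v(\tau_{2L})\le qv(\tau_{2L})$. \qed

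\medskip\noindent
{\it Proof of Lemma \ref{lem:bridge}.}
Call $J\in\D_{2L}$ a \emph{witness} if it has the property in the definition of $B_n$. The witnesses are determined by the values of $X$ at multiples of $\tau_{2L}$. Given these values, the leftmost witness is hit with probability greater than $\frac12$. So it suffices to bound the probability that some witness is hit.

For $J\in\D_{2L}$, let $I_k\in\D_k$ be the interval containing $J$. Call $k\in\mathcal K$ \emph{central} for $J$ if $I_{k+2}$ is one of the two middle quarters of $I_k$. For a uniformly chosen $J$, these are independent events of probability $\frac12$. Thus the probability that some $J$ is hit for which fewer than a third of the levels in $\mathcal K$ are central is at most
\begin{equation}\label{eq:digits}
M_{2L}e^{-cL^{15/16}}.
\end{equation}

Fix any other $J$. List its central levels in decreasing order, and split them into consecutive groups of size $\lceil L^{7/8}\rceil$. There are $m\ge cL^{1/16}$ full groups. We reveal the path outwards from $J$ in $m$ steps. Set $k_0:=2L$. Given $k_{i-1}$, write $[\alpha,\beta]=I_{k_{i-1}}$, and let $\mathcal H_{i-1}$ be generated by $k_{i-1}$ and the path over this interval. Let $k_i$ be the first level $k$ in the $i$-th group which minimizes $\varphi_k(X_\alpha)+\varphi_k(X_\beta)$. Note that $k_{i-1}\ge k_i+w$. Call step $i$ \emph{admissible} if
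\[
\Phi(X_\alpha)\le L^{3/4},\qquad\Phi(X_\beta)\le L^{3/4},\qquad\|X_\beta-X_\alpha\|_{k_i}\le1 .
\]
This event belongs to $\mathcal H_{i-1}$.

Suppose that step $i$ is admissible. Put $\tau=\tau_{k_i}$, and let $a,b$ be the values of $X$ at the endpoints of $I_{k_i}$. Given $\mathcal H_{i-1}$, the path after $\beta$ and the reversed path before $\alpha$ are independent copies of $X$, started from $X_\beta$ and $X_\alpha$. Since $k_i$ is central, both components of $I_{k_i}\setminus[\alpha,\beta]$ have length in $[\tau/4,\tau]$. By (\ref{eq:dominate}) and the choice of $k_i$,
\[
E[e_\tau(a)+e_\tau(b)\mid\mathcal H_{i-1}]\le2L^{3/4-7/8}=2L^{-1/8}.
\]
By (\ref{eq:near}),
\[
E[p_\tau(b-a)\mid\mathcal H_{i-1}]=p_{2\tau-(\beta-\alpha)}(X_\beta-X_\alpha)\ge\tfrac12p_{2\tau}(0).
\]
As $p_\tau\le c_1p_{2\tau}(0)$, the event $\{p_\tau(b-a)\ge\frac14p_{2\tau}(0)\}$ has conditional probability at least $1/(4c_1)$. For large $L$, its intersection with $\{e_\tau(a)+e_\tau(b)\le1/(8c_1)\}$ has conditional probability at least $1/(8c_1)$. On this intersection, (\ref{eq:hbound}) and (\ref{eq:doubling}) give $h_{I_{k_i}}\le\frac12$.

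Now $\zeta_J$ is $\mathcal H_0$-measurable and $h_{I_{k_i}}$ is $\mathcal H_i$-measurable. Therefore
\[
P[J\text{ is a witness},\ \zeta_J=1,\ \text{all steps are admissible}]\le v(\tau_{2L})\Bigl(1-\frac1{8c_1}\Bigr)^m .
\]
Sum this over $J$. Inadmissible steps are controlled by Lemma \ref{lem:wiener}, used once for all $J$, and by Lemma \ref{lem:increment}, summed over $J$ and over pairs of levels. Adding (\ref{eq:digits}), we obtain
\[
P[B_n]\le CL^{-1/4}+CL^2M_{2L}e^{-cL^{1/16}}\le CL^{-1/4}.
\]
\qed

\section{Maximal inequality}\label{sec:max}
We prove Lemma \ref{lem:max} by a forward-backward martingale decomposition in the manner of Lyons and Zheng \cite{LZ}.

\medskip\noindent
{\it Proof of Lemma \ref{lem:max}.}
Let $\epsilon_1,\dots,\epsilon_N$ be stationary Markov chains on $\{-1,1\}$ with flip rate $\frac12$, independent of each other and of the $Y_j$. Fix $j$ and $\xi$, and put $V(s):=\epsilon_j(s)\chi_\xi(Y_j(s))$ and $z:=1+\Psi_j(\xi)$. Then
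\[
m(s):=V(s)+z\int_0^sV(u)\,du,\qquad\widetilde m(s):=V(s)+\bar z\int_s^1V(u)\,du
\]
are martingales for the forward and backward filtrations of $(\epsilon_j,Y_j)$, respectively. Since $|V|=1$, we have $E[|m(1)|^2]=E[|\widetilde m(0)|^2]=1+2\Re z$. Moreover,
\[
V(s)=\frac{\bar z\,m(s)+z\,\widetilde m(s)-\bar z\,(m(1)-V(1))}{2\Re z}.
\]
Thus $V(s)$ is a sum of three conditional expectations. They are taken with respect to the past at time $s$, the future at time $s$, and the whole path. The three variables being conditioned do not depend on $s$, and have second moments at most $C|z|^2/\Re z=C/\Re(1/z)$. Each is $\chi_\xi(Y_j(0))$ times a variable independent of $Y_j(0)$, so variables with different $\xi$ are orthogonal.

Multiply over $j$ and sum over $\xi$. This writes
\[
\prod_j\epsilon_j(s_j)\cdot f\Bigl(\sum_jY_j(s_j)\Bigr)
\]
as a sum of $3^N$ multiparameter martingales. Each is adapted to a product of independent filtrations, and its terminal second moment is at most $C\sum_\xi|f_\xi|^2/K(\xi)$. By Cairoli's inequality \cite[Chapter 1]{Kh}, the second moment of its supremum over rational times is at most $4^N$ times the terminal one. Right continuity of the paths gives (\ref{eq:max}).

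The equality in (\ref{eq:volume}) follows from translation invariance. For the inequality, take $f_\xi=K(\xi)$ on a finite set $\Lambda_0\subset\Lambda$ and $f_\xi=0$ elsewhere. If $0\in\mathcal R$, then $\sup_{\mathcal R}|f|\ge\sum_{\Lambda_0}K$. Apply (\ref{eq:max}) and Markov's inequality, and let $\Lambda_0$ increase to $\Lambda$. \qed

\section{Proofs of Corollaries \ref{cor:cases} and \ref{cor:cantor}}\label{sec:cor}
{\it Proof of Corollary \ref{cor:cases}.}
(i) If $K=(1+\Psi_1)^{-N}$ is integrable, then (\ref{eq:H}) holds with $\kappa=N$. Otherwise $\sigma\equiv\infty$. In that case (\ref{eq:volume}) shows that the closure of the image of each bounded set is null, and hence nowhere dense.

(ii) Clearly (\ref{eq:H}) holds. Set $T(R):=\int_{|\xi|>R}K\,d\xi$. If $T(0)=\infty$, both tests fail. Otherwise write $\sigma(\lambda)^2=\int K\,\frac{1+\Psi_1}{\lambda+\Psi_1}\,d\xi$. The assumption and the general bound $\Psi_1(\xi)\le C(1+|\xi|^2)$ give, for large $\lambda$,
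\[
\tfrac12T(\lambda^{1/\delta})\le\sigma(\lambda)^2\le T(\lambda^{1/4})+C\lambda^{-1/2}.
\]
Replacing $\lambda$ by a positive power of itself multiplies the measure $d\lambda/(\lambda\sqrt{\log\lambda})$ by a constant. This proves the equivalence. \qed

\medskip\noindent
{\it Proof of Corollary \ref{cor:cantor}.}
Let $X$ be Brownian motion on the two-dimensional torus. Set $m(t):=2^j$ when $r_{j+1}\le e^{-t}<r_j$, and $T(s):=\int_s^\infty dt/m(t)$. For every probability measure $\mu$ on $A$, the set $\{|x-y|\le e^{-t}\}$ has $\mu\otimes\mu$-measure at least $1/(2m(t))$. For the uniform measure $\mu_0$ on $A$, it has measure at most $1/m(t)$. For large $\lambda$, the $\lambda$-potential kernel at distance $r$ lies between $c\log_+(\lambda^{-1/2}/r)$ and $C\log_+(\lambda^{-1/4}/r)+C/\lambda$. Hence
\[
\inf_\mu\mathcal I_\mu(\lambda)\ge c\,T(\tfrac12\log\lambda),\qquad
\mathcal I_{\mu_0}(\lambda)\le C\,T(\tfrac14\log\lambda)+C/\lambda .
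\]
Let $T_A$ be the hitting time of $A$. The $\lambda$-capacity of $A$ equals both $\lambda E[e^{-\lambda T_A}]$ and $1/\inf_\mu\mathcal I_\mu(\lambda)$; see \cite{FOT}. Therefore $M_k\le e/\inf_\mu\mathcal I_\mu(2^k)$.

So Proposition \ref{prop:interior} applies if $\sum_n2^{n/2}T(2^n)^{1/2}$ converges, and Proposition \ref{prop:dense} applies if it diverges. Since $m$ is nondecreasing,
\[
\Bigl(\frac{2^n}{m(2^{n+1})}\Bigr)^{1/2}\le T(2^n)^{1/2}\le\sum_{k\ge n}\Bigl(\frac{2^k}{m(2^k)}\Bigr)^{1/2}.
\]
Thus the series converges if and only if $\int^\infty m(t)^{-1/2}dt<\infty$. This integral is $\sum_j2^{-j/2}\log(r_j/r_{j+1})$, which is finite if and only if $\sum_j2^{-j/2}\log(1/r_j)$ is. We pass from the torus to the plane as in the proof of Theorem \ref{thm:main}. \qed

\end{document}
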